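\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AI}{A_\infty}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\OH}{\overline{H}}
\newcommand{\WH}[1]{\widehat{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Vanishing theorems for Kontsevich's classes]{Vanishing theorems for Kontsevich's classes\\ of cyclic $\AI$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite dimensional cyclic $\AI$-category defines cohomology classes on the moduli spaces of curves, the correlation functions of its open TCFT. We find relations that these classes satisfy for every category and that do not follow from the ribbon graph complex. In positive degree they vanish in genus zero, on the stabilizer of a non-separating curve in genus one, and on all maximal abelian cycles in every genus. The reason is that Kontsevich's degeneration conjecture for compact algebras, disproved in general by Efimov, holds for endomorphisms which extend to Hochschild cocycles.
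\end{abstract}
\maketitle

\section{Introduction}
A cyclic $\AI$-algebra is the homotopy version of a symmetric Frobenius algebra. By a theorem of Kontsevich and Soibelman \cite{KS}, a non-degenerate cyclic cohomology class of a compact $\AI$-algebra makes its minimal model cyclic. Cho and Lee \cite{CL} made this correspondence explicit, with a view to computing the correlation functions of open topological conformal field theories (TCFT's). The most basic of these functions are the following classes.

\begin{theorem}[\cite{K}; see also \cite{PS}, \cite{Co1}, \cite{HL}]\label{thm:K}
Let $\CA$ be a finite dimensional minimal cyclic $\AI$-category over a field $\kk$ of characteristic zero, with objects $E_1,\dots,E_n$, where $n\geq1$ and $2g-2+n>0$. Contraction of the structure tensors along ribbon graphs defines a class
$$Z_{g,n}=Z_{g,n}(E_1,\dots,E_n)\in H^\bullet(\CM_{g,n};\kk).$$
\end{theorem}

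One would like to know which classes arise in this way. Igusa \cite{Ig} and Mondello \cite{Mo} confirmed that Kontsevich's one-dimensional algebras give the Miller--Morita--Mumford classes. Hamilton and Lazarev \cite{HL} proved homotopy invariance, and Amorim and Tu \cite{AT} treated tensor products. The $\AI$-equations say exactly that the graph cochain is closed, so formal manipulation of graphs gives no restriction on its class. We show that there are nevertheless restrictions in every genus.

Let $\Gamma_{g,n}$ be the pure mapping class group, so that $H_\bullet(\Gamma_{g,n};\kk)=H_\bullet(\CM_{g,n};\kk)$. The Dehn twists about $d$ disjoint, pairwise non-isotopic, essential curves define a map $\ZZ^d\to\Gamma_{g,n}$. The image of a generator of $H_d(\ZZ^d)$ is called an \emph{abelian cycle}. It is \emph{maximal} if $d=3g-3+n$, that is, if the curves form a pants decomposition.

\begin{theorem}\label{thm}
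Let $\CA$ be as in Theorem \ref{thm:K}, $\ZZ/2$-graded, with an even or odd inner product, and not necessarily unital or smooth. Then $Z_{g,n}$ vanishes on the following homology classes of positive degree.
\begin{enumerate}
\item If $g=0$, all classes.
\item If $g=1$, all classes coming from the stabilizer of a non-separating curve. These include all abelian cycles.
\item For any $g$ and $n$, all maximal abelian cycles.
\item If $g\geq2$ and $n=1$, let two non-separating curves bound a pair of pants together with the puncture, and let $\Sigma'$ be the complementary subsurface. Then $Z_{g,1}$ vanishes on the product of their abelian cycle with any homology class of the mapping class group of $\Sigma'$.
\end{enumerate}
\end{theorem}

In terms of the weight filtration this reads as follows.

\begin{cor}\label{cor:weight}
Let $d>0$, and suppose that $g\leq1$ or $d=3g-3+n$. Then the component of $Z_{g,n}$ of degree $d$ lies in $W_{2d-1}H^d(\CM_{g,n};\kk)$. In particular, for $n\geq3$ all Kontsevich classes map to zero in the top weight cohomology of $\CM_{1,n}$, which has dimension $(n-1)!/2$.
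\end{cor}

The proof rests on a statement which involves no inner product. Kontsevich conjectured a form of Hodge-to-de Rham degeneration for algebras that are compact but not smooth. Its simplest case says that $v\mapsto\pm m_3(a,v,b)$ has supertrace zero in a minimal compact $\AI$-algebra. Efimov \cite{Ef} found a counterexample. We show that the statement is true when the odd argument extends to a Hochschild cocycle.

\begin{theorem}\label{thm:trace}
Let $\CA$ be a finite dimensional minimal $\ZZ/2$-graded $\AI$-category over a field of characteristic zero. Let $a\in\End(Y)$ be even, and let $b\in\End(X)$ be the length zero component at $X$ of an odd Hochschild cocycle of $\CA$. Then
$$\str\big(v\mapsto m_3(a,v,b)\,\big|\,\hom(X,Y)\big)=0.$$
\end{theorem}

To prove it we integrate the cocycle, as is done in \cite[Lemma 7.1]{CL} for vector fields without constant term. The flow deforms $X$, and the supertrace above is the derivative of a trace that can take only algebraic values. Costello's open-closed theory \cite{Co1} turns this into one relation between operators on Hochschild homology (Proposition \ref{prop:key}), from which Theorem \ref{thm} follows. In spirit the result is similar to Vogel's theorem that semisimple Lie superalgebras do not detect all Jacobi diagrams \cite{Vo}.

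These results fall short of determining the span of Kontsevich's classes when $g\geq1$. In particular, we do not decide whether $Z_{g,n}$ is always tautological. Section \ref{sec:compare} explains where the method stops, and Section \ref{sec:filter} treats gapped filtered algebras.

\section{Cyclic $\AI$-categories and ribbon graphs}
We fix a field $\kk$ of characteristic zero. All gradings are modulo $2$, and $|x|'=|x|-1$. The symbol $\pm$ denotes a sign depending only on the parities of the homogeneous elements involved.

\subsection{$\AI$-categories}
Our categories have finitely many objects and finite dimensional morphism spaces. The operations are odd maps
$$m_k:\hom(X_{k-1},X_k)[1]\otimes\cdots\otimes\hom(X_0,X_1)[1]\to\hom(X_0,X_k)[1]$$
satisfying
\begin{equation}\label{eq:ai}
\sum_{i,j}(-1)^{|x_1|'+\cdots+|x_i|'}\,m\big(x_1,\dots,x_i,m(x_{i+1},\dots,x_j),x_{j+1},\dots,x_k\big)=0.
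\end{equation}
Until the last section $\CA$ is minimal: $m_0=m_1=0$.

Let $T\CA$ be the coalgebra spanned by composable words in the spaces $\hom(X,Y)[1]$, including an empty word $\emptyset_X$ for each object. The operations define an odd coderivation $\WH d$ of $T\CA$ with $\WH d^{\,2}=0$ and $\WH d(\emptyset_X)=0$.

\subsection{Hochschild cocycles}
A Hochschild cochain is a family $\eta=\{\eta_k\}_{k\geq0}$ of maps of the same shape as the $m_k$. Its length zero part is a family of elements $\eta_X\in\End(X)$. The cochain extends to a coderivation $\WH\eta$ of $T\CA$, and it is a cocycle if $[\WH d,\WH\eta\,]=0$. The parity of $\eta$ is opposite to that of $\WH\eta$, so it agrees with the parity of the elements $\eta_X$.

\subsection{Kontsevich's classes}
A cyclic structure of parity $\epsilon$ is a family of non-degenerate pairings $\langle\,,\rangle:\hom(Y,X)\otimes\hom(X,Y)\to\kk$ of parity $\epsilon$, graded skew-symmetric in the shifted grading, for which the tensors
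\begin{equation}\label{eq:vertex}
\langle m_k(x_1,\dots,x_k),x_{k+1}\rangle
\end{equation}
are cyclically symmetric.

The space $\CM_{g,n}$ is rationally equivalent to an orbi-cell complex with one cell for each ribbon graph of genus $g$ with $n$ numbered boundary cycles and all valences at least three \cite{Co2}. The dimension of the cell is $\sum_v(\mathrm{val}(v)-3)$. Label the $i$-th boundary cycle by $E_i$, put the tensor \eqref{eq:vertex} at each vertex and the inverse pairing on each edge, and contract. The result is the cocycle $Z_{g,n}$. For odd $\epsilon$ its coefficients are twisted by the determinant of the first cohomology of the graph. This local system is trivial because the boundary cycles are numbered, and we fix a trivialization.

\begin{lemma}\label{lem:unit}
There is a strictly unital minimal cyclic category $\CA^+$ with the same objects and the same classes $Z_{g,n}$ as $\CA$.
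\end{lemma}
\begin{proof}
Add to each $\End(X)$ an even element $1_X$ and a dual element $1_X^*$, both orthogonal to $\CA$. Declare $1_X$ to be a strict unit. Keep the tensors \eqref{eq:vertex} on $\CA$, and let them vanish when some argument is $1_X^*$ and none is a unit. On inputs from $\CA$, the only change is that $m_2(x,y)$ acquires the term $\pm\langle x,y\rangle1_X^*$. The component of \eqref{eq:ai} along $1_X^*$ is then the cyclic symmetry of \eqref{eq:vertex}. The equations with an input $1_X$ or $1_X^*$ are immediate.

Expand the value of a graph in a basis of $\CA^+$ extending a basis of $\CA$. The edges pair units with their duals, so each term contains equally many of the two. A non-zero vertex involving the new elements has the form $(1,x,y)$ or $(1,1,1^*)$, and so contains more units than duals. Hence no such vertex occurs.
\end{proof}
We therefore assume from now on that cyclic categories are strictly unital.

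\section{Correspondences between surfaces and operations}
An open-closed surface has parametrized boundary circles (closed boundaries) and parametrized boundary intervals (open boundaries), each incoming or outgoing. The rest of its boundary is \emph{free} and is labelled by objects. We call a free boundary circle a \emph{hole}, and write $\CM(\Sigma)$ for the moduli space of surfaces of the type of $\Sigma$.

\begin{theorem}[\cite{Co1} Theorem A; see also \cite{KS}, \cite{WW}]\label{thm:Co}
Let $\CA$ be a strictly unital minimal cyclic $\AI$-category. Suppose that every component of $\Sigma$ has a free boundary or an incoming closed boundary. Then each class in $H_\bullet(\CM(\Sigma);\det^{\epsilon})$ defines a linear map from the tensor product of the incoming spaces to that of the outgoing spaces. Here a closed boundary carries $HH_\bullet(\CA)$ and an open boundary carries the corresponding morphism space. These maps respect gluing and disjoint union. For surfaces without closed boundaries they are given by contraction along ribbon graphs.
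\end{theorem}

The references use $\ZZ$-gradings. The operations are given by universal formulas \cite{WW} whose signs depend only on parities, so the statement holds equally for $\ZZ/2$-gradings. The twist by $\det^\epsilon$ affects only signs below. For a surface of genus $g$ with $n$ holes and no other boundary, the resulting functional is $Z_{g,n}$.

Put $H=HH_\bullet(\CA)[\epsilon]$. We use the following operations. In the table, ``in'' and ``out'' refer to closed boundaries unless we say otherwise. Except for $B$, each operation is given by the class of a point.

\medskip
\begin{center}
\begin{tabular}{|l|l|}\hline
Surface & Operation\\ \hline\hline
pants, two in and one out & product $*$\\ \hline
pants, one in and two out & coproduct $\delta$\\ \hline
annulus, two in & pairing $(\,,)$\\ \hline
annulus, one in and one out, Dehn twist class & Connes' operator $B$\\ \hline
annulus, one open in and one out & $c_X:\End(X)\to H$\\ \hline
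annulus, one in and one open out & $r_X:H\to\End(X)$\\ \hline
annulus, one hole and one out & $e_X=c_X(1_X)$\\ \hline
pants, one hole, one in and one out & $\mu_X:H\to H$\\ \hline
\end{tabular}
\end{center}
\medskip

The element $c_X(a)$ is the class of $a$ as a Hochschild chain of length zero. By Getzler's theorem \cite{Ge}, the operations of genus zero with closed inputs and one output are exactly those of a Batalin--Vilkovisky (BV) algebra $(H,*,B)$. This algebra need not have a unit, and its pairing may be degenerate.

\begin{lemma}\label{lem:dict}
The following hold.
\begin{enumerate}
\item The pairing is symmetric and invariant up to sign, $(B\xi,\xi')=\pm(\xi,B\xi')$, and $\delta$ is adjoint to $*$.
\item $Be_X=0$ and $\mu_X\xi=c_Xr_X\xi=e_X*\xi$, with signs normalized accordingly.
\item $(c_Xa,\xi)=\pm\langle a,r_X\xi\rangle$.
\item If $a\in\End(Y)$ and $b\in\End(X)$ have the same parity, then $(c_Ya,Bc_Xb)=0$. If $a$ is even and $b$ is odd, then
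$$(c_Ya,Bc_Xb)=\pm\str\big(v\mapsto m_3(a,v,b)\,\big|\,\hom(X,Y)\big).$$
\item For homogeneous $\xi\in H$, the element $r_X\xi$ is the length zero component at $X$ of a homogeneous Hochschild cocycle.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1)--(3), the two sides of each identity are decompositions of the same family of surfaces. For $Be_X=0$, note that the Dehn twist about a hole is trivial.

For (4), consider an annulus with one open input on each boundary circle. Its moduli space is homotopy equivalent to a circle, whose fundamental class is the Dehn twist. The ribbon graph complex has one cell of dimension zero and one of dimension one. The latter is a loop with a single four-valent vertex and one leg on each side. Its value is the supertrace of $v\mapsto\pm m_3(a,v,b)$, where the sign comes from moving $b$ past $v$ in the shifted grading. The sign is trivial when $b$ is odd. When $a$ and $b$ have the same parity, the operator is odd and has supertrace zero.

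For (5), the inner product identifies Hochschild cochains with the dual of Hochschild chains. Let $\eta$ be a cocycle representing the functional $(\,\cdot\,,\xi)$. Evaluating on chains of length zero gives $\langle a,\eta_X\rangle=\pm(c_Xa,\xi)$, and so $\eta_X=\pm r_X\xi$ by (3).
\end{proof}

Let $N\subset H$ be the kernel of the pairing, and put $\OH=H/N$. By (1), $N$ is a $B$-stable ideal and $\delta(N)\subset N\otimes H+H\otimes N$. By (3), $r_X(N)=0$. Thus every operation in the table descends to $\OH$.

\section{Construction of a deformation}
In this section we prove Theorem \ref{thm:trace}. Neither units nor an inner product are used.

\begin{lemma}\label{lem:flow}
Let $\eta$ be an odd Hochschild cocycle. For each object $X$ there is an odd element $\beta=t\eta_X+O(t^2)$ of $\End(X)[[t]]$ such that
\begin{equation}\label{eq:mc}
\sum_k m_k(\beta,\dots,\beta)=0.
\end{equation}
\end{lemma}
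\begin{proof}
The coderivation $\WH\eta$ is even and commutes with $\WH d$. Since $\kk$ has characteristic zero, $\exp(t\WH\eta\,)$ is defined on $T\CA[[t]]$. By the Leibniz rule it is a coalgebra automorphism, and it commutes with $\WH d$.

Put $\theta=\exp(t\WH\eta\,)(\emptyset_X)$. It involves only words in $\End(X)$, it is group-like, and it is congruent to $\emptyset_X$ modulo $t$. Comparing components in $\Delta\theta=\theta\otimes\theta$ gives $\theta=\sum_{k\geq0}\beta^{\otimes k}$, where $\beta=t\eta_X+O(t^2)$ is the component of length one. Finally $\WH d\theta=\exp(t\WH\eta\,)\WH d(\emptyset_X)=0$, and the length one component of this equation is \eqref{eq:mc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $b=\eta_X$, and take $\beta$ from Lemma \ref{lem:flow}. On the finite free $\kk[[t]]$-module $M=\hom(X,Y)[1][[t]]$ define, for even $a,a'\in\End(Y)$,
\begin{gather*}
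\partial v=\sum m(v,\beta,\dots,\beta),\qquad L_av=\sum m(a,v,\beta,\dots,\beta),\\
h_{a,a'}v=\sum m(a,a',v,\beta,\dots,\beta).
\end{gather*}
Each sum runs over the number of copies of $\beta$ and converges $t$-adically. Apply \eqref{eq:ai} to the same three kinds of inputs. The terms in which the inner operation acts only on copies of $\beta$ cancel by \eqref{eq:mc}. Since $m_1=0$ and $|a|'=|a'|'=1$, the remaining terms give
$$\partial^2=0,\qquad \partial L_a=L_a\partial,\qquad L_aL_{a'}-L_{m_2(a,a')}=\partial h_{a,a'}+h_{a,a'}\partial .$$
Hence the even part of $\End(Y)$ acts, as an associative algebra, on the cohomology of $(M\otimes_{\kk[[t]]}\kk((t)),\partial)$.

As $\End(Y)$ is finite dimensional, $p(a)=0$ for some non-zero polynomial $p$ over $\kk$ without constant term. The eigenvalues of $L_a$ on cohomology are roots of $p$. The supertrace of a chain map equals its supertrace on cohomology, so $\str(L_a|M)$ is an integral combination of roots of $p$. It is therefore an element of $\kk[[t]]$ which is algebraic over $\kk$, and such an element is constant. On the other hand,
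$$L_av=m_2(a,v)+t\,m_3(a,v,b)+O(t^2).$$
The coefficient of $t$ in $\str(L_a|M)$ is zero, which is the assertion.
\end{proof}

\section{Explicit relations}
We return to a cyclic category. The next proposition says that a Dehn twist acts by zero when it has a hole on each side.

\begin{prop}\label{prop:key}
For all objects $X$ and $Y$, we have $\mu_YB\mu_X=0$ on $\OH$.
\end{prop}
\begin{proof}
Take homogeneous $\xi,\xi'\in H$, and put $a=r_Y\xi'$ and $b=r_X\xi$. By Lemma \ref{lem:dict} (1) and (2),
$$(\xi',\mu_YB\mu_X\xi)=\pm(c_Ya,Bc_Xb)=\pm(c_Xb,Bc_Ya).$$
This is zero if $a$ and $b$ have the same parity. Otherwise, by the symmetry just displayed, we may assume that $a$ is even and $b$ is odd. By Lemma \ref{lem:dict} (5), $b$ extends to an odd Hochschild cocycle. Now apply Lemma \ref{lem:dict} (4) and Theorem \ref{thm:trace}.
\end{proof}

For an object $E$, let $D_E=[B,\mu_E]$ be the graded commutator. Since $Be_E=0$, this operator is the BV bracket with $e_E$, up to sign.

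\begin{lemma}\label{lem:D}
On $\OH$, the operator $D=D_E$ has the following properties.
\begin{enumerate}
\item $DB=B\mu_EB$ and $D^3=0$.
\item Let $D$ act on tensor powers of $\OH$ by the Leibniz rule, and on $\kk$ by zero. Then $D$ graded commutes with $B$, with $*$, with $\delta$ and with the pairing.
\item For all objects $X$ and $Y$, the operator $D$ graded commutes with $B\mu_XB$ and annihilates $B(e_X*e_Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mu=\mu_E$. From $B^2=0$ we get $DB=B\mu B$ and $BD=\pm B\mu B$. With $\mu B\mu=0$ we also get $D^2=\pm B\mu^2B$ and $D^3=\pm B\mu^2B\mu B=0$. This proves (1).

The bracket with a $B$-closed element of a BV algebra is a derivation commuting with $B$. The operator $D$ is skew-adjoint, being the commutator of two graded self-adjoint operators. As the pairing on $\OH$ is non-degenerate and $\delta$ is adjoint to $*$, it is also a coderivation. This proves (2).

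For (3), each of $DB\mu_XB$, $B\mu_XBD$ and $DB\mu_Xe_Y$ contains $\mu B\mu_X$ or $\mu_XB\mu$ as a factor.
\end{proof}

\section{Genus zero and one}
We abbreviate $e_{E_i},\mu_{E_i},c_{E_i},r_{E_i}$ to $e_i,\mu_i,c_i,r_i$. Let $\Sigma_m$ be an annulus with one incoming closed boundary, one outgoing closed boundary and $m$ numbered holes. In the next lemma $B$ and $\mu_i$ denote homology classes of moduli spaces, and composition means gluing.

\begin{lemma}\label{lem:words}
The space $H_d(\CM(\Sigma_m))$ is spanned by words in which each of $\mu_1,\dots,\mu_m$ occurs once and $B$ occurs $d$ times.
\end{lemma}
\begin{proof}
If the holes are parametrized as well, the moduli space is homotopy equivalent to the space of $m+1$ framed little discs, that is, to a configuration space times $(S^1)^{m+1}$. Forgetting $m$ of the framings is surjective on homology, and it amounts to gluing in the annuli $e_i$. By \cite{Ge}, $H_d(\CM(\Sigma_m))$ is thus spanned by expressions in $e_1,\dots,e_m$ and the input, formed with the product and $d$ applications of $B$.

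Such an expression is a composite of copies of $B$ and of operators $\ell_u=u*(\,\cdot\,)$, where $u$ is an expression in the $e_i$. We show by induction on $u$ that $\ell_u$ and $\ell_{Bu}$ are combinations of words containing the same $\mu_i$ and the same number of $B$'s.

If $u=e_i$, then $\ell_u=\mu_i$ and $\ell_{Bu}=0$. If $u=Bu'$, then $\ell_u$ is known by induction and $\ell_{Bu}=0$. If $u=u'*u''$, then $\ell_u=\ell_{u'}\ell_{u''}$, and the seven-term identity of a BV algebra gives
$$\ell_{Bu}=B\ell_{u'}\ell_{u''}\pm\ell_{u'}B\ell_{u''}\pm\ell_{u''}B\ell_{u'}\pm\ell_{u'}\ell_{u''}B\pm\ell_{Bu'}\ell_{u''}\pm\ell_{u'}\ell_{Bu''}.$$
All identities used here hold in the homology of the moduli spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (1)]
Turning the two closed boundaries of $\Sigma_{n-2}$ into holes gives, up to homotopy, a torus bundle $\CM(\Sigma_{n-2})\to\CM_{0,n}$. It is trivial, since the cotangent line bundles on $\CM_{0,n}$ are trivial. By Lemma \ref{lem:words}, the value of $Z_{0,n}$ on a class of positive degree is a combination of numbers $(e_n,we_1)$, where $w$ is a word containing $B$.

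If $w$ begins or ends with $B$, this number vanishes because $Be_n=Be_1=0$. Otherwise $w$ contains $B^2$ or some $\mu_iB\mu_j$, and it vanishes by Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (2)]
Let $\gamma$ be a non-separating curve. We may replace its stabilizer by the subgroup $P$ preserving an orientation of $\gamma$, since this has finite index. Cutting along $\gamma$ gives a central extension
$$1\to\ZZ\to\pi_1\CM(\Sigma_n)\to P\to1,$$
whose kernel is generated by the quotient of the two boundary twists \cite[Section 3.6]{FM}. The winding number of the first hole around the inner boundary is a homomorphism to $\ZZ$. It takes the value $\pm1$ on the outer twist and $0$ on the inner twist. So the extension splits, and every homology class of $P$ is obtained from one of $\CM(\Sigma_n)$ by gluing the two closed boundaries together.

By Lemma \ref{lem:words}, it suffices to treat the closure of a word containing $B$. Rotating the word changes its closure at most by a sign, so we write it as $w\mu_n=wc_nr_n$. The same family of surfaces is obtained by gluing the two \emph{open} boundaries of $r_nwc_n$. Hence the value of $Z_{1,n}$ is
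$$\pm\str\big(r_nwc_n\,\big|\,\End(E_n)\big).$$
The word $\mu_nw\mu_n$ contains $B^2$ or some $\mu_iB\mu_j$, so it is zero on $\OH$. Since $r_n$ factors through $\OH$,
$$(r_nwc_n)^3=r_nw\,(\mu_nw\mu_n)\,wc_n=0.$$
A nilpotent operator has supertrace zero.

Finally, every system of disjoint curves in genus one is disjoint from some non-separating curve, up to isotopy. So all abelian cycles are covered.
\end{proof}

\section{Higher genus}
In higher genus a twisting curve need not have a hole on both sides. We use instead that the nilpotent operator $D=D_{E_n}$ commutes with the rest of the surface.

\begin{proof}[Proof of Theorem \ref{thm} (3)]
Let $G$ be the trivalent graph dual to the pants decomposition, with one leg for each hole. The abelian cycle is obtained by gluing the pants, with the class $B$ on every edge. Call a vertex \emph{marked} if it carries a leg, and let $v$ be the vertex carrying the $n$-th leg. Remove $v$ together with the copies of $B$ on the edges at $v$. Up to sign, the value $z$ of $Z_{g,n}$ is given by one of three formulas.
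\begin{itemize}
\item[(i)] The vertex $v$ carries a second leg $j$. The rest of the surface defines a functional $f:H\to\kk$, and $z=f(B\mu_ne_j)$.
\item[(ii)] The vertex $v$ carries one leg and does not disconnect $G$. The rest defines an operator $T:H\to H$, which is the identity if $v$ has a loop. As in the last section, $z=\str(r_nBTBc_n)$.
\item[(iii)] The vertex $v$ carries one leg and disconnects $G$. The two sides define functionals $f_1$ and $f_2$. The pants $v$, with both closed boundaries outgoing, is $c_n\otimes c_n$ applied to the copairing $\sum_ia_i\otimes a^i$ of $\End(E_n)$. Thus $z=f_1(Bc_nu)$, where $u=\sum_i\pm f_2(Bc_na^i)\,a_i$.
\end{itemize}

We next decompose $f$, $T$, $f_1$ and $f_2$. In the relevant component, order the vertices so that the first is adjacent to the input and every later vertex has an earlier neighbor. Direct each edge from its earlier to its later end. Every vertex then has an incoming edge. An unmarked vertex acts as the coproduct, the product, or the product followed by the pairing. If it has a loop, it acts as $\delta$ followed by $B\otimes1$ and the pairing. A vertex with one leg $j$ acts as $\mu_j$, possibly followed by the pairing. A vertex with two legs $j,k$ acts as the pairing with $\mu_je_k$. In particular all these maps descend to $\OH$, where we now compute.

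In case (iii), Lemma \ref{lem:dict} gives for every $\xi$
$$(\xi,Bc_nu)=\pm\langle r_nB\xi,u\rangle=\pm f_2(B\mu_nB\xi).$$
So it is enough in this case to show that
\begin{equation}\label{eq:iii}
f_2B\mu_nB=0,
\end{equation}
for then $Bc_nu=0$ in $\OH$. The roles of $f_1$ and $f_2$ can be exchanged.

Suppose first that some edge has marked vertices at both ends. If neither end is $v$, then one of $f,T,f_1,f_2$ contains a factor $\mu_jB\mu_k$, and $z=0$. If one end is $v$, we argue case by case. In case (i), $f=f'\mu_k$ and $z=f'\mu_kB\mu_ne_j=0$. In case (ii), $T$ is the identity or has some $\mu_k$ as its first or last factor. Then $\mu_nBTB\mu_n=0$, and $r_nBTBc_n$ has cube zero. In case (iii) we may assume $f_2=f'\mu_k$, which gives \eqref{eq:iii}.

Suppose now that there is no such edge. Group each marked vertex other than $v$ with the copies of $B$ on its edges. No copy is used twice, and none of them has been removed with $v$. Thus $f$, $T$, $f_1$ and $f_2$ are built from $B$, $*$, $\delta$, the pairing, the operators $B\mu_jB$ and the vectors $B(e_j*e_k)$. By Lemma \ref{lem:D},
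$$fD=0,\qquad f_2D=0,\qquad TD=\pm DT.$$
In case (i) we get $z=f(De_j)=0$, because $Be_j=0$. In case (iii) we get $f_2B\mu_nB=f_2DB=0$. In case (ii),
\begin{equation}\label{eq:nil}
(r_nBTBc_n)^4=r_nBT\,(DBT)^3Bc_n=\pm\,r_nBT\,D^3(BT)^3Bc_n=0,
\end{equation}
and so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (4)]
Regard one boundary of $\Sigma'$ as incoming and the other as outgoing. A class $x\in H_\bullet(\CM(\Sigma'))$ defines an operator $T:H\to H$, and the value to be computed is $\pm\str(r_1BTBc_1)$. Exchanging the two boundaries produces an adjoint of $T$, so $T$ descends to $\OH$. By \eqref{eq:nil}, it suffices to show that $TD=\pm DT$.

Over $\kk$ we may assume that $x$ is represented by a family of surfaces over a closed oriented manifold $Y$. Delete collars of the two boundaries, and call the resulting total space $S$. Making a small hole at a point of $S$ defines a map from $S$ to the moduli space of $\Sigma'$ with one hole. The boundary of $S$ consists of two copies of $Y\times S^1$, whose images are therefore homologous up to sign. On each copy the hole travels once around one of the closed boundaries. This motion is the BV bracket with $e_1$, which is $\pm D$. The two cycles thus act as $\pm TD$ and $\pm DT$.
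\end{proof}

\section{A connection to the results of Efimov and of Chan--Galatius--Payne}\label{sec:compare}
\begin{proof}[Proof of Corollary \ref{cor:weight}]
The boundary of the Deligne--Mumford compactification is a normal crossing divisor. By the weight spectral sequence \cite{De}, a class in $H^d(\CM_{g,n})$ lies in $W_{2d-1}$ exactly when its $d$-fold residues along the strata of codimension $d$ vanish. These residues are its integrals over small tori around the strata, and the tori are the abelian cycles of degree $d$ (compare \cite[Sections 6 and 7]{CGP1}). The first claim now follows from Theorem \ref{thm} (1)--(3). By \cite{CGP2}, the top weight cohomology of $\CM_{1,n}$ for $n\geq3$ is $\Gr^W_{2n}H^n$ and has dimension $(n-1)!/2$.
\end{proof}

In particular the cycles in Theorem \ref{thm} are often non-zero in homology. The theorem is therefore not a relation in the ribbon graph complex.

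For a compact algebra, Efimov \cite{Ef} identifies the supertrace in Theorem \ref{thm:trace}, up to sign, with Shklyarov's pairing of $a$ and $Bb$. If the algebra is $\ZZ$-graded and embeds in a smooth and compact one, this number vanishes by Kaledin's degeneration theorem \cite{Kal}. Efimov's ten-dimensional algebra shows that it can be non-zero in general. So the hypothesis on $b$ in Theorem \ref{thm:trace} cannot be dropped, and the operator $r_YBc_X$ cannot be expected to vanish. What the proofs above use is that it pairs the images of $r_X$ and $r_Y$ trivially.

\begin{remark}
Each of our arguments needs a hole that stays fixed next to a curve preserved by the whole family. Classes that are invisible on such families are not constrained. An example is the class of the cusp form of weight $12$ in $H^{11}(\CM_{1,11})$, and we do not know whether it can occur in $Z_{1,11}$.
\end{remark}

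\section{Gapped filtered cases}\label{sec:filter}
Let $(C,\{m_k\}_{k\geq0})$ be a gapped filtered cyclic $\AI$-algebra of finite rank over the Novikov ring, as in \cite[Section 9]{CL}. The algebra of a Lagrangian submanifold constructed in \cite{Fu} is an example. Let $b_1,\dots,b_n$ be odd elements of positive energy with $\sum_km_k(b_i,\dots,b_i)=0$.

Inserting the $b_i$ in all positions gives a cyclic $\AI$-category without curvature whose objects are the $b_i$. After extending scalars to the Novikov field $\Lambda$, it is finite dimensional and $\ZZ/2$-graded. It has a cyclic minimal model \cite{Kaj}, and hence classes
$$Z_{g,n}(b_1,\dots,b_n)\in H^\bullet(\CM_{g,n};\Lambda).$$
Theorem \ref{thm} and Corollary \ref{cor:weight} apply to these classes with $\kk=\Lambda$. No condition on the energy of the Hochschild cocycles is needed, because the flow in Lemma \ref{lem:flow} is formal in a parameter $t$ independent of the Novikov variable.

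\end{document}
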